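# Pairs of Limit Cycles in the Four-Parameter Max-Plus Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** The limit cycles that wind once around the focus are classified for the four-parameter max-plus model of Ohmori and Yamazaki, and more generally for the two-dimensional border collision normal form without negative eigenvalues. Except at explicitly given shrinking points, there are at most two such cycles of each period. In the max-plus model, every stable one off the switching line has exactly one unstable partner. The region of existence of each period is a chain of non-overlapping lenses. A stability criterion and rigorous bounds for the number of states are also derived. The proofs encode a cycle by a step function that solves a moment problem.

## 1. Introduction

Ultradiscretization turns the Sel'kov model and the negative feedback model into max-plus equations whose limit cycles have finitely many states [2,3,4]. Ohmori and Yamazaki [1] placed both models in the family

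$$X_{n+1}=Y_n+\max(T'X_n,TX_n),\qquad Y_{n+1}=B-\max(D'X_n,DX_n),\tag{1}$$

where $0\le T'\le T$ and $0\le D'\le D$. They analysed the case $T'=D'=0$ and concluded, partly from numerical evidence, that limit cycles occur in pairs, one stable and one unstable. Their analysis depends on a reset, by which a whole quadrant is sent to one state. This reset is absent for other values of $(T',D')$.

Here we treat all four parameters, with no smallness assumption and without assuming an invariant circle. As in [1], the cycles in question close after one turn.

Section 2 reviews earlier results, and Sec. 3 describes the solution flow. In Sec. 4 we bound the number of cycles (Theorem 1) and determine their regions of existence (Theorem 2). Section 5 treats pairing (Theorem 3), stability (Theorem 4) and the number of states. Section 6 concludes.

## 2. Review of the known cases of eq. (1)

**Case I: $T'=D'=0$.** For $B=1$, the stable cycle of [1] passes through $(1,1)$ and has period $n+2$ in a region $\mathcal R_n$ of the $(T,D)$-plane. That the unstable cycle exists in the same region was found numerically for $n=2,3$, and on the line $T=D$ for $n=4,5,6$. The approximate relation

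$$\cos\frac{\pi}{n-c}=\frac{T}{2\sqrt D}\tag{2}$$

was also proposed, with a constant $c$.

**Case II: $D'=0$.** The dynamics reduces to a one-dimensional return map. Szalai and Osinga studied the invariant polygons and resonance tongues [5]. Simpson surveyed the bifurcations and determined the return times for a repelling focus [6].

**Case III: general parameters.** Equation (1) is the border collision normal form [7] in shifted coordinates. Its resonance tongues are observed to be chains of lenses [8,9], as was first seen for a circle map [10].

Simpson and Meiss [9] unfolded a nondegenerate shrinking point, where two lenses touch, and found the invariant polygon there. Simpson described the nearby tongues [11] and proved that border collisions preserving the rotation number of a rotational cycle are folds [12]. Formulas for the cycle with a prescribed itinerary $L^\ell R^r$ are given in [13].

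These results are local in the parameters or concern a fixed itinerary. To our knowledge, no global count of the cycles of a given period, and no global proof of the lens structure, has been given.

Two ideas used below have precedents. Counting sign changes against moment conditions is classical in the Markov moment problem [14]. For piecewise linear *flows*, Carmona, Fernández-Sánchez and Novaes [15] describe a passage through a half-plane by an integral against the reciprocal of a quadratic.

## 3. Solution flow of eq. (1)

### 3.1 Piecewise linearity

We study the map $F$ on states $z=(X,Y)$ given by

$$F_R(z)=(Y+TX,\,1-DX)\quad(X\ge0),\qquad F_L(z)=(Y+T'X,\,1-D'X)\quad(X\le0).\tag{3}$$

The linear parts $A_R$ and $A_L$ have characteristic polynomials
$$P(\omega)=\omega^2-T\omega+D,\qquad Q(\omega)=\omega^2-T'\omega+D'.$$
We assume only that

> **(H)** $P\ne Q$, and neither polynomial has a negative root.

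In particular $D,D'\ge0$. This covers every nonlinear case of (1) with $B\neq0$. Indeed, dividing $(X,Y)$ by $B$ gives (3), with the two pieces exchanged if $B<0$.

Suppose that $P$ has real roots $\mu_1,\mu_2\ge0$. Then $F$ maps the set $\{X\ge0,\ Y+\mu_2X>0\}$ into its part with $X>0$. Any orbit passing from $X\le0$ to $X\ge0$ enters this set, so a cycle stays in one closed half-plane. A nonconstant cycle then needs non-real eigenvalues and must lie in $X\le0$. But its mean abscissa would be $1/Q(1)>0$, which is impossible.

We may therefore assume $T^2<4D$. In place of $(T,D)$ we use the root $\lambda=\sqrt D\,e^{i\theta}$ of $P$ in the upper half-plane $\mathbb H$. The focus has abscissa $\bar X=1/P(1)>0$.

**Definition.** A cycle is *simple* if its states with $X>\bar X$ form exactly one run of cyclically consecutive states. Thus a simple cycle winds once around the focus.

Represent a state by the polynomial $g_z(u)=u^2-(X+Y)u+X$, and put
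$$W_R(u)=u^2P(1-1/u)=(1-u)^2+Tu(1-u)+Du^2 .$$
Define $W_L$ from $Q$ in the same way. Then $W_R>0$ on $\mathbb R$, $W_L>0$ on $[0,1)$, and $W_R(0)=W_L(0)=1$. Direct expansion gives

$$u\,g_{F_Jz}=(u-1)g_z+XW_J\qquad(J=L,R).\tag{4}$$

Let $z=F_L^\ell z'$, $a=g_z$ and $b=g_{z'}$, and let $x_j$ be the abscissa of $F_L^jz'$. Iterating (4),

$$u^\ell a-(u-1)^\ell b=W_LV,\qquad V=\sum_{j=0}^{\ell-1}x_ju^j(u-1)^{\ell-1-j}.\tag{5}$$

The corresponding identity holds for $F_R$.

Orbits enter the right half-plane in $E_+=\{X\ge0,\,Y\ge1\}$ and the left half-plane in $E_-=\{X\le0,\,Y\le1\}$. Since $g_z(0)=X$ and $g_z(1)=1-Y$, the conditions $z\in E_+$ and $z'\in E_-$ are equivalent to

$$a=(u-s)(u-\alpha),\quad b=(u-t)(u+\beta),\qquad s,t\in[0,1],\ \ \alpha\ge1,\ \ \beta\ge0.\tag{6}$$

Given such states and an integer $r\ge1$, define their *profile*

$$\xi=1_{[-\beta,\alpha]}+r1_{[0,1]}+1_{[0,s]}-1_{[0,t]}.\tag{7}$$

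Relations between step functions are understood almost everywhere. With $\hat\xi(v)=\int\xi(u)\,du/(u-v)$, we have

$$e^{\hat\xi(v)}=\Big(\frac{v-1}{v}\Big)^r\frac{a(v)}{b(v)}.\tag{8}$$

This rational function determines $\xi$, because its zeros and poles record the jumps of $\xi$.

### 3.2 Trajectories in the right half-plane

The root of $W_R$ in $\mathbb H$ is $w=1/(1-\lambda)$, and $|w|^2=\bar X$. The map $\zeta(z)=-g_z(w)/w$ is an affine bijection from $\mathbb R^2$ to $\mathbb C$, with
$$\zeta(F_Rz)=\lambda\zeta(z),\qquad \operatorname{Im}\zeta(z)=(X/\bar X-1)\operatorname{Im}w .$$
The angle $\varphi(u)=\arg(w-u)$ increases from $0$ to $\pi$ along the real line, and $\theta=\varphi(1)-\varphi(0)$.

For the states (6), the numbers $\zeta(z)/\lambda$ and $\zeta(z')$ have the arguments
$$\psi_+=\varphi(s)+\varphi(\alpha)-\varphi(1)-\pi,\qquad \psi_-=\varphi(-\beta)+\varphi(t)-\varphi(0)-\pi .$$
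Both lie in $(-\pi,0)$, and

$$\operatorname{Im}\hat\xi(w)=\int\xi\,d\varphi=\psi_+-\psi_-+(r+1)\theta.\tag{9}$$

If $Q$ has non-real roots, the same constructions apply to $F_L$, and we write $\lambda',w',\theta'$.

**Lemma 1.** *Let $z\in E_+$ and $z'\in E_-$, and let $X_j$ be the abscissa of $F_R^{j-1}z$. Then $F_R^rz=z'$ if and only if $\hat\xi(w)=2\pi im$ for an integer $m$. In that case $m\ge1$, and $X_1,\dots,X_r$ contains exactly $m$ runs above $\bar X$. If $m=1$, then $X_1,X_r\ge0$ and $X_j>0$ for $1<j<r$, so the trajectory is an orbit of $F$.*

*Proof.* The equivalence follows from (8), and $m\ge1$ because $\xi\ge0$ and $\xi\neq0$.

By (9), the arguments $\psi_++j\theta$ pass from $(-\pi,0)$ at $j=0$ to $(2\pi m-\pi,2\pi m)$ at $j=r+1$. The steps are shorter than $\pi$, so there are exactly $m$ runs.

The definitions of $E_\pm$ give $X_0,X_{r+1}\le0\le X_1,X_r$. The numbers $d_j=\bar X-X_j$ satisfy
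$$d_j^2-d_{j-1}d_{j+1}=d_j^2-Td_jd_{j-1}+Dd_{j-1}^2>0 .$$
Hence $0\le d_j\le d_{j-1}$ implies $d_{j+1}<d_j$. So $X_1,X_2,\dots$ increases strictly until it exceeds $\bar X$, and so does $X_r,X_{r-1},\dots$. For $m=1$ this proves the last claim. ∎

Consider a simple $p$-cycle that meets $X\le0$. By Lemma 1, each maximal run with $X>0$ rises above $\bar X$, so there is only one such run. The cycle therefore has an itinerary $R^rL^\ell$ with $r+\ell=p$, and a profile with $\hat\xi(w)=2\pi i$.

A state on $X=0$ may be given either letter. By (4) and (8), this choice does not affect the profile.

**Lemma 2.** *If a profile satisfies $\xi\ge3$ on $(0,1)$, then $\hat\xi(w)=2\pi i$ has exactly one solution $w\in\mathbb H$. It depends continuously on $(\alpha,\beta,s,t)$.*

*Proof.* Put $f=\hat\xi-2\pi i$. Its imaginary part is positive near $(0,1)$ and negative near $(\mathbb R\cup\{\infty\})\setminus[0,1]$. Since $\xi$ jumps up at $0$ and down at $1$, we have $\operatorname{Re}f\to+\infty$ at $0$ and $\operatorname{Re}f\to-\infty$ at $1$.

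Thus $f$ has winding number one along contours exhausting $\mathbb H$. The argument principle gives a unique zero, and Hurwitz's theorem gives continuity. ∎

### 3.3 Trajectories in the left half-plane

Define
$$e_0=0,\quad e_1=1,\quad e_{j+1}=T'e_j-D'e_{j-1},\qquad \sigma_j=\sum_{0\le i<j}e_i ,$$
and let $K=\sup\{k:e_1,\dots,e_k>0\}$. There are three cases:

- $K=1$ if $T'=D'=0$;
- $K=\infty$ for every other $Q$ with real roots;
- $K=\lceil\pi/\theta'\rceil-1$ if $Q$ has non-real roots.

For $1\le k\le K$ put
$$\beta_k=\sigma_k/e_k,\qquad \alpha_k=\sigma_{k+1}-\beta_ke_{k+1},$$
and set $\beta_{K+1}=\infty$ if $K$ is finite. Since $e_j^2-e_{j-1}e_{j+1}=D'^{\,j-1}\ge0$, each ratio $e_{k-i}/e_k$ is nondecreasing in $k$. Hence $0=\beta_1<\beta_2<\cdots$.

The state $z'$ in (6) equals $(1-t)(0,-\beta)+tF_L(0,-\beta)$. Therefore

$$x_j=(1-t)c_j+tc_{j+1},\qquad c_j=\sigma_j-\beta e_j.\tag{10}$$

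An orbit that returns to $X>0$ must have $\beta_k\le\beta\le\beta_{k+1}$ for some $k\le K$. Then $c_0,\dots,c_k\le0\le c_{k+1}$, so $x_0,\dots,x_{k-1}\le0$.

The abscissa $x_k$ vanishes at $t^*(\beta)=-c_k/(c_{k+1}-c_k)$. This curve divides the strip $\beta_k\le\beta\le\beta_{k+1}$, $0\le t\le1$ into two parts:
$$\Delta_k^-=\{t\ge t^*\},\ \text{ with }\ell=k;\qquad \Delta_k^+=\{t\le t^*\},\ \text{ with }\ell=k+1 .$$

In both parts $x_0,\dots,x_{\ell-1}\le0\le x_\ell$. Only $x_{k+1}\ge 0$ on $\Delta_k^+$ needs checking. If $T'\ge0$, it follows from $c_{k+2}=1+T'c_{k+1}-D'c_k>0$. If $T'<0$, then $x_{k+1}=1+T'x_k-D'x_{k-1}>0$.

Thus $z=F_L^\ell z'$ lies in $E_+$. Once $p$ is fixed, a point of $\Delta_k^\pm$ determines a profile with $r=p-\ell$. Every simple cycle meeting $X\le0$ is represented by such a point.

On substituting (10) into (5) at $u=t$, the sum telescopes to $V(t)=c_\ell t^\ell$. This gives the first of the polynomial identities

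$$a(t)=(\sigma_\ell-\beta e_\ell)W_L(t),\qquad a(-\beta)=(\sigma_\ell+te_\ell)W_L(-\beta).\tag{11}$$

The second follows by exchanging the two roots of $b$.

The first identity reads $(s-t)(\alpha-t)=c_\ell W_L(t)$. So $s-t$ has the sign of $c_\ell$ when $t<1$. By continuity, $s\le t$ on all of $\Delta_k^-$ and $s\ge t$ on all of $\Delta_k^+$. On $(0,1)$ we obtain

$$\xi=p-k+1-1_{[s,t]}\quad\text{for }\Delta_k^-,\qquad \xi=p-k+1_{[t,s]}\quad\text{for }\Delta_k^+.\tag{12}$$

At $\beta=\beta_k$ we have $F_L^k(0,-\beta_k)=(0,\alpha_k)$, so $a=(u-t)(u-\alpha_k)$ for $\ell=k$. The profile is then independent of $t$:

$$\xi_k=1_{[-\beta_k,\alpha_k]}+(p-k)1_{[0,1]}.\tag{13}$$

For $p-k\ge2$, Lemma 2 assigns to $\xi_k$ one value of $\lambda$. We call it the *shrinking point* $\lambda_{p,k}$. By (8), it solves

$$\alpha_k\lambda^{p-k}+\lambda^{p-k-1}+\dots+\lambda+1+\beta_k=0.\tag{14}$$

It is the root in $\mathbb H$ with the smallest argument, because $(p-k)\theta<\operatorname{Im}\hat\xi_k(w)<(p-k)\theta+\pi$. The same bound excludes $p-k=1$. In particular, $\lambda_{p,1}=e^{2\pi i/p}$.

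**Lemma 3.** *For a point of $\Delta_k^\pm$, put $\eta=\xi-p1_{[0,1]}$. Then $W_L>0$ on $[-\beta,1)$. If $D'=0$, then $\alpha=1$. If $D'>0$, then $W_L>0$ on $[-\beta,\alpha]$, the function $\hat\eta$ vanishes at the roots of $W_L$, and*

$$\int\frac{q\,\eta}{W_L}\,du=0\qquad\text{for every polynomial $q$ of degree at most }1.\tag{15}$$

*Proof.* At a real root of $W_L$ outside $[0,1]$, eq. (5) shows that $a$ and $b$ have the same sign. But $a>0\ge b$ on $[-\beta,0)$, and $a\le0<b$ on $(1,\alpha]$. Together with $W_L(1)=D'$, this proves both positivity claims.

If $D'=0$, then $T'\ge0$, and so $z=(X,1)$ with $0\le X\le1$. Thus $\alpha=1$.

Let $D'>0$. By (5),
$$e^{\hat\eta(v)}=1+\frac{W_L(v)V(v)}{(v-1)^\ell b(v)} .$$
At a real root of $W_L$, the value $\hat\eta$ is real and hence zero.

Now consider a non-real root $w'\in\mathbb H$, and use the angles of Sec. 3.2 for $F_L$. Since $x_j\le0<1/Q(1)$, the arguments $\psi_-+j\theta'$ stay in $(-\pi,0)$ for $0\le j\le\ell-1$. The last of them is therefore $\psi_+$. Hence
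$$\operatorname{Im}\hat\eta(w')=\psi_+-\psi_--(\ell-1)\theta'=0,$$
and again $\hat\eta(w')=0$.

It follows that $\hat\eta/W_L$ is holomorphic outside $[-\beta,\alpha]$, multiple roots included, and is $O(v^{-3})$ at infinity. The integral of $q\hat\eta/W_L$ along a contour close to this interval is therefore zero. Cauchy's formula turns this into (15). ∎

## 4. Number of limit cycles and their regions of existence

### 4.1 At most two cycles for each period

For a cycle with itinerary $R^rL^\ell$, let $M=A_L^\ell A_R^r$.

**Theorem 1.** *Assume (H) and fix a period $p$.*

*(A) If $\lambda=\lambda_{p,k}$, the simple $p$-cycles that meet $X\le0$ fill a closed polygonal curve. There are no other simple $p$-cycles unless $k=1$.*

*(B) For every other $\lambda$ there are at most two simple $p$-cycles. For one value of $k$, there is at most one of type $-$, represented in $\Delta_k^-$ with itinerary $R^{p-k}L^k$, and at most one of type $+$, represented in $\Delta_k^+$ with itinerary $R^{p-k-1}L^{k+1}$. A cycle meeting $X=0$ has both types and is then the only one.*

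*(C) If a simple cycle meets $X<0$ and avoids $X=0$, then*

$$\det(I-M)=\frac{(\sigma_\ell-\beta e_\ell)(\sigma_\ell+te_\ell)\,|Q(\lambda)|^2}{W_R(s)\,W_R(\alpha)}.\tag{16}$$

*This is zero in case (A). In case (B), its sign is the type of the cycle, and a cycle of type $-$ is a saddle.*

The key step is the following comparison.

**Lemma 4.** *Let two simple $p$-cycles of $F$ have profiles $\xi$ and $\tilde\xi$. If $\xi\ge\tilde\xi$ on $(0,1)$, or if $r=\tilde r$, then $\xi=\tilde\xi$.*

*Proof.* Put $\delta=\xi-\tilde\xi$. Since $\hat\delta(w)=0$, we have $\int q\delta/W_R\,du=0$ for $\deg q\le1$. By (7), $\delta$ does not change sign on $u<0$, nor on $u>1$.

Suppose first that $\delta\ge0$ on $(0,1)$. If $D'=0$, then $\delta=0$ on $u>1$. One of the choices $q=1$ and $q=u$ makes $q\delta\ge0$ everywhere, so $\delta=0$.

If $D'>0$, Lemma 3 also gives $\int q\delta/W_L\,du=0$ for $\deg q\le1$. By (H), $W_R$ and $W_L$ are coprime. Every polynomial of degree at most three is therefore of the form $q_1W_L+q_2W_R$ with $\deg q_i\le1$. Hence
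$$\int\frac{q\,\delta}{W_RW_L}\,du=0\qquad(\deg q\le3).$$
The denominator is positive on the support of $\delta$. One of $q=1,\ u,\ 1-u,\ u(1-u)$ makes $q\delta\ge0$ everywhere, so again $\delta=0$.

Suppose instead that $r=\tilde r$. Equation (5) gives
$$u^\ell(a\tilde b-\tilde ab)=W_L(V\tilde b-\tilde Vb).$$
As $W_L(0)=1$, it follows that $a\tilde b-\tilde ab=W_Lq$ with $\deg q\le1$. The left side vanishes at $w$ and $\bar w$, so $q=0$. Now (8) gives $\xi=\tilde\xi$. ∎

*Proof of Theorem 1.* A simple cycle contained in $X>0$ is an orbit of $F_R$ making one turn in $p$ steps. This forces $\lambda=e^{2\pi i/p}=\lambda_{p,1}$. All other simple cycles have profiles.

(A) By (13) and Lemma 1, every point of the segment $\beta=\beta_k$ lies on a simple $p$-cycle. This segment joins $(0,-\beta_k)$ to its image, so its iterates form a closed polygonal curve.

By (12), any profile takes at most two consecutive integer values on $(0,1)$. It is therefore comparable there with $\xi_k$, which is a constant integer. Lemma 4 shows that every simple $p$-cycle with a profile has $\beta=\beta_k$.

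(B) Every simple $p$-cycle now has $\beta_k<\beta<\beta_{k+1}$ for some $k$. If two cycles had indices $k<\tilde k$, then $\xi\ge p-k\ge\tilde\xi$ on $(0,1)$. Lemma 4 would give $\beta=\tilde\beta$, a contradiction. So $k$ is the same for all of them.

Two cycles of the same type have the same $r$, hence the same profile. The profile in turn determines the cycle. It determines $\beta$. If $0<t<1$, then $s\ne t$, and $t$ is the only upward jump of $\xi$ in $(0,1)$. If there is no such jump, then $t\in\{0,1\}$, and the cycle passes through $(-\beta,1)$.

By (10) and Lemma 1, the cycle meets $X=0$ exactly when $t\in\{0,t^*,1\}$. Changing the letter of the state on $X=0$ changes the type.

(C) Let $\mathcal P_d$ be the space of polynomials of degree at most $d$. For $f,g\in\mathcal P_2$, let $S(f,g)$ be their resultant, that is, the determinant of
$$\mathcal P_1^2\to\mathcal P_3,\qquad(h_1,h_2)\mapsto fh_1+gh_2 .$$
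It is symmetric in $f$ and $g$, and equals $g(u_1)g(u_2)$ when $f=(u-u_1)(u-u_2)$.

Differences of the polynomials $g_z$ identify tangent vectors with $\mathcal P_1$. Linearizing (5) gives
$$u^\ell A_L^\ell h-(u-1)^\ell h\in W_L\mathcal P_{\ell-1}.$$
Multiply by $b$, subtract $h$ times (5), and divide by $u^\ell$. This yields $b\,A_L^\ell h-ah\in W_L\mathcal P_1$. Likewise, $a\,A_R^rh-bh\in W_R\mathcal P_1$.

We now compute in two ways the determinant of the map $\mathcal P_1^4\to\mathcal P_3^2$,
$$(h_1,h_2,q_1,q_2)\mapsto(ah_2-bh_1+W_Rq_1,\ \ bh_1-ah_2+W_Lq_2).$$
Adding the first component to the second makes it block triangular, with determinant $S(a,b)S(W_R,W_L)$. Alternatively, shifting $q_1,q_2$ by linear functions of $h_1,h_2$ turns it into
$$\big(a(h_2-A_R^rh_1)+W_Rq_1,\ \ b(h_1-A_L^\ell h_2)+W_Lq_2\big).$$
All blocks have even dimension, so no signs arise, and
$$S(a,W_R)\,S(b,W_L)\det(I-M)=S(a,b)\,S(W_R,W_L).$$

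Here $S(W_R,W_L)=|Q(\lambda)|^2>0$ and $S(a,b)=a(t)a(-\beta)$. Since the cycle avoids $X=0$, we have $\beta>0$ and $0<t<1$. So $W_L(t)$, $W_L(-\beta)$ and $a(-\beta)$ are positive. Equation (11) now gives (16) and shows that its sign is that of $c_\ell$.

Finally, $\det M\ge0$. Thus $\det(I-M)<0$ means that one multiplier lies in $[0,1)$ and the other exceeds $1$. ∎

### 4.2 The regions in the $(T,D)$-plane

Fix $(T',D')$ and $p\ge4$. For $1\le k\le\min(K,p-3)$, let $\mathcal L_k$ be the set of $\lambda\in\mathbb H$ admitting a simple $p$-cycle with $\beta_k\le\beta\le\beta_{k+1}$.

**Theorem 2.** *Suppose that $Q(e^{2\pi i/p})\ne0$.*

1. *For $T\ge0$, a simple $p$-cycle exists if and only if $\lambda$ lies in one of the sets $\mathcal L_k$.*
2. *$\mathcal L_k\cap\mathcal L_{k+1}=\{\lambda_{p,k+1}\}$, and non-consecutive sets are disjoint.*
3. *If $k<K$, then $\mathcal L_k$ is a closed topological disc bounded by two arcs from $\lambda_{p,k}$ to $\lambda_{p,k+1}$. There are exactly two simple $p$-cycles in its interior and exactly one on each open arc. The same holds for $T'=D'=0$ and $k=1$, with $\lambda_{p,2}=\infty$.*

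*Proof.* Equations (7) and (12), together with $\int\xi\,d\varphi=2\pi$, give

$$\pi<(p-k)\theta\le2\pi.\tag{17}$$

If $T\ge0$, then $\theta\le\pi/2$, and so $p-k\ge3$. This proves part 1.

For $p-k\ge3$, Lemmas 1 and 2 define continuous maps $\Lambda^\pm:\Delta_k^\pm\to\mathbb H$. They assign to each point the unique $\lambda$ for which it represents a simple $p$-cycle. The union of their images is $\mathcal L_k$.

If $Q$ has non-real roots, Lemma 3 gives $\hat\xi(w')=p\log\lambda'$. Thus $\Lambda^\pm$ takes the value $\lambda'$ if and only if $\lambda'=e^{2\pi i/p}$, and it is then constant. We have excluded this case, so (H) holds throughout $\mathcal L_k$. Part 2 now follows from (12) and Lemma 4, as in the proof of Theorem 1(B).

Let $k<K$. Collapse each of the ends $\beta=\beta_k$ and $\beta=\beta_{k+1}$ of $\Delta_k^\pm$ to a point. The results are two closed discs, and $\Lambda^\pm$ descends to them by (13).

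Each induced map is injective. Indeed, equal values of $\lambda$ give equal profiles by Lemma 4. Away from the ends, the profile determines $\beta$ and $t$ modulo $1$. There we also have $t>0$ on $\Delta_k^-$ and $t<1$ on $\Delta_k^+$.

The two embeddings have the same boundary image. They agree on $t=t^*$, and $\Lambda^-(\beta,1)=\Lambda^+(\beta,0)$, because in both cases the same cycle is described in two ways. By the Jordan curve theorem and invariance of domain, both images equal the closed region bounded by this curve. Theorem 1 gives the stated counts.

If $T'=D'=0$, the state $z=(s,1)$ is bounded. Since $z'=F_R^rz$, the limit $\beta\to\infty$ forces $|\lambda|\to\infty$. The same argument then applies on the Riemann sphere, since both images omit the lower half-plane. ∎

The proof also shows that if $Q(e^{2\pi i/p})=0$, there is no simple $p$-cycle with $T\ge0$ and $P\ne Q$.

For $T'=D'=0$, the part of $\mathcal L_1$ with $T\ge0$ and $D>1$ is, up to its boundary, the region $\mathcal R_{p-2}$ of [1]. To see that the cycles considered there are simple, note that the $F_R$-orbit of $(1,1)$ has $X_{-1}=X_0=0$. The growing sinusoid interpolating it is nonpositive on an interval of length one. One turn later it is negative on such an interval, so the orbit enters $X<0$ during its first turn.

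## 5. Discussion

### 5.1 Existence of unstable limit cycles

**Theorem 3.** *Assume (H) and $T\ge0$, and consider a simple cycle avoiding $X=0$.*

1. *If $\det(I-M)>0$, in particular if the cycle is asymptotically stable, there is exactly one other simple cycle of the same period. It is a saddle.*
2. *If $\det(I-M)<0$, and either $Q$ has real roots or $k<K$, there is exactly one other simple cycle of the same period. It has type $+$.*

*Proof.* We are in case (B) of Theorem 1, so only existence has to be shown. Theorem 2 supplies it unless $Q$ has non-real roots and $k=K$.

It remains to construct the partner of a cycle of type $+$ when $Q$ has non-real roots. Here $\ell=k+1$ and
$$-\beta<0<t<s<1<\alpha .$$
The rational function $W_RW_L/(u(u-1)ab)$ has simple poles at these six points. Its residues alternate in sign, are positive at $0,s,\alpha$, and sum to zero. Collecting the positive and the negative residues gives

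$$\frac{W_RW_L}{u(u-1)ab}=\kappa\left(\frac{\tilde a}{ua}-\frac{\tilde b}{(u-1)b}\right),\qquad\kappa>0,\tag{18}$$

where $\tilde a,\tilde b$ are monic quadratics and both fractions on the right have positive residues.

The zeros of these fractions interlace their poles. Thus $\tilde a=(u-\tilde s)(u-\tilde\alpha)$ and $\tilde b=(u-\tilde t)(u+\tilde\beta)$, where
$$0<\tilde s<s<\tilde\alpha<\alpha,\qquad-\beta<-\tilde\beta<t<\tilde t<1 .$$
Clearing denominators in (18) and setting $u=\tilde s$ gives $\tilde b(\tilde s)<0$. Hence $\tilde s<\tilde t$.

Define $\tilde\xi$ by (7), using these roots and $r+1$, and put $\delta=\tilde\xi-\xi$. By (8), $e^{\hat\delta}$ is the ratio of the two fractions in (18). Each fraction maps $\mathbb H$ into the lower half-plane, so their ratio is never negative. Since $\hat\delta$ vanishes at infinity, $|\operatorname{Im}\hat\delta|<\pi$ on $\mathbb H$. The ratio equals $1$ at $w$ and $w'$, so $\hat\delta(w)=\hat\delta(w')=0$.

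Consequently $\hat{\tilde\xi}(w)=2\pi i$, and the transform of
$$\tilde\eta=\tilde\xi-p1_{[0,1]}=1_{[-\tilde\beta,\tilde\alpha]}-k1_{[0,1]}-1_{[\tilde s,\tilde t]}$$
vanishes at $w'$. In particular, $\tilde\eta$ satisfies (15).

The function $\tilde\eta$ is nonpositive and not identically zero on $(0,1)$, and it is nonnegative elsewhere. Taking $q=u$ in (15) forces $\tilde\alpha>1$, and taking $q=1-u$ forces $\tilde\beta>0$. So $\tilde a$ and $\tilde b$ represent states $\tilde z\in E_+$ and $\tilde z'\in E_-$.

By Lemma 1, an orbit of $F$ leads from $\tilde z$ to $\tilde z'$ in $r+1$ steps, with one run above $\bar X$. The vanishing at $w'$ gives $F_L^k\tilde z'=\tilde z$. By (11) and $\tilde s<\tilde t$, we have $\tilde\beta>\beta_k$. Equation (10) then shows that each of these $k$ steps starts in $X\le0$. We have obtained a second simple $p$-cycle. ∎

The restriction in part 2 cannot be dropped. For $(T,D,T',D')=(5/7,1,1/2,1)$, the abscissas
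$$\tfrac13(14,\,35,\,14,\,-22,\,-22)$$
form a simple saddle cycle with $k=K=2$.

A partner would have itinerary $R^2L^3$. Averaging it with its time reversal would give a solution $(y,y,-v,-v',-v)$ of the same linear equations. These equations require both $y=\frac72+\frac72v$ and $y=3+\frac72v$, which is impossible.

### 5.2 Stability of the cycle of type $+$

**Theorem 4.** *Consider a cycle of type $+$ that avoids $X=0$.*

1. *Suppose that $0\le T'\le\min(T,2)$ and $TD'\le T'D$, and that either $Q$ has real roots or $T-T'\le D-D'$. Then $\det M=D^rD'^{\,\ell}<1$. The cycle is asymptotically stable if and only if the right side of (16) is less than $2(1+D^rD'^{\,\ell})$.*
2. *For the two-slope Sel'kov model, $T=D$ and $T'=D'$ with $0\le D'<\min(1,D)$, the cycle is always asymptotically stable.*

Part 1 covers eq. (1) with $B>0$ whenever the left piece is a stable node. Indeed, in that case $T'<2$ and $TD'\le TT'^2/4\le T'D$.

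*Proof of part 1.* The determinant bound is trivial if $D'=0$, so let $D'>0$. Evaluating (4) at $w$ gives $S(b,W_R)=D^rS(a,W_R)$. This is a polynomial identity in the parameters and the initial state, so its analogue for $F_L$ also holds. With $\phi=W_L/W_R$, we get
$$\det M=\frac{\phi(s)}{\phi(t)}\cdot\frac{\phi(\alpha)}{\phi(-\beta)} .$$

The hypotheses imply $D\ge D'$. For $0<u<1$, put $y=1/u-1$. Then $\phi=(y^2+T'y+D')/(y^2+Ty+D)$, and the numerator of its $y$-derivative is
$$(T-T')y^2+2(D-D')y+T'D-TD'\ge0 .$$
Since $s>t$, we obtain $\phi(s)\le\phi(t)$.

Next put $\omega_1=1-1/\alpha$, $\omega_2=1+1/\beta$ and $\epsilon=2-T'\ge0$. We claim that $\omega_1+\omega_2>T'$.

Otherwise $1/\alpha-\epsilon\ge1/\beta$. The substitution $u\mapsto-u/(1-\epsilon u)$ then maps $(0,\alpha]$ into $[-\beta,0)$ and preserves $W_L(u)/u^2$. Hence
$$\int_{-\beta}^{\alpha}\frac{u\,du}{W_L}\le\int_0^\alpha\Big(1-\frac1{1-\epsilon u}\Big)\frac{u\,du}{W_L}\le0 .$$
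By (15), however, the left side equals $\int_0^1(\ell-1_{[t,s]})\,u\,du/W_L>0$. This proves the claim, and so $Q(\omega_2)>Q(\omega_1)>0$.

The function $E=P-Q$ is affine and nonincreasing, and $E(\omega_1)>0$. Indeed, if $Q$ has real roots, they exceed $\omega_1$ by Lemma 3, and $E=P>0$ there. In the other case, $E(1)\ge0$ and $E\not\equiv0$. Therefore
$$\frac1{\phi(\alpha)}=1+\frac{E(\omega_1)}{Q(\omega_1)}>1+\frac{E(\omega_2)}{Q(\omega_2)}=\frac1{\phi(-\beta)} ,$$
and $\det M<1$.

Since $\det(I-M)>0$, the only remaining condition for stability is
$$\det(I+M)=2(1+\det M)-\det(I-M)>0 .$$

*Proof of part 2.* Part 1 applies, so it suffices to show that $\det(I-M)<2$. Here $W_R(u)\ge Du$ and $|Q(\lambda)|=D-D'$. Since $s\alpha=x_\ell$, eq. (16) gives
$$\det(I-M)\le c_\ell(\sigma_\ell+te_\ell)/x_\ell .$$
As $e_3=D'^2-D'\le0$, we have $\ell=2$ or $\ell=3$.

If $\ell=2$, then $0<c_2\le1$ and $c_3\ge(1+D')c_2$. So $x_2\ge c_2(1+D't)$, and the bound is at most $1$.

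If $\ell=3$, eq. (11) gives
$$\frac{c_3}{x_3}=\frac{(1-t/s)(1-t/\alpha)}{W_L(t)}\le\frac{1-t}{W_L(t)} .$$
Moreover,
$$t<t^*=\frac{D'\beta-1}{D'+\beta D'(2-D')}<\frac1{2-D'} .$$
Hence
$$2W_L(t)-(1-t)(\sigma_3+te_3)=(1-D')(1-t)\big(1-(2-D')t\big)+2D't^2>0,$$
and the bound is less than $2$. ∎

### 5.3 Estimation of the number of states

For a cycle of type $+$, the number $r=p-k-1$ plays the role of $n$ in (2), which reads $n=\pi/\theta+c$. For $T\ge0$, $D\ge4/3$ and any $(T',D')$ allowed by (H), we have

$$\frac\pi\theta-1<r\le\frac{\pi+2\arcsin D^{-1/2}}{\theta}.\tag{19}$$

The lower bound is (17), which also gives $r\ge2$. The upper bound can be derived as follows.

By convexity, $W_R(t)\le\max(1,W_R(s))$. Also $W_R(s)\ge(1-s)^2+Ds^2\ge D/(1+D)$. Taking absolute values in (8) therefore gives
$$\frac{|w+\beta|^2}{|w-\alpha|^2}=D^r\,\frac{W_R(s)}{W_R(t)}\ge\frac{D^3}{1+D}>1 .$$

In the triangle with vertices $-\beta,\alpha,w$, the angle at $-\beta$ is thus smaller than the angle at $\alpha$. The latter is at most the angle at $1$ of the triangle with vertices $0,1,w$. Since $|w|/|w-1|=D^{-1/2}$, that angle is at most $\arcsin D^{-1/2}$. Hence
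$$2\pi=\int\xi\,d\varphi\ge r\theta+\pi-2\arcsin D^{-1/2},$$
which proves (19).

Thus (2) is correct up to one step and a relative error $O(D^{-1/2})$. No constant $c$ works uniformly, however, since $r-\pi/\theta\to p/2-2$ as $\lambda\to\lambda_{p,1}$ within $\mathcal L_1$.

### 5.4 Relevance to border collision bifurcation

For rotation number $1/p$, Theorem 2 is a global counterpart of the local unfolding in [9]. The tongue starts at the centre bifurcation $\lambda=e^{2\pi i/p}$, and its shrinking points are given by (14). Its lenses never overlap, and for $T\ge0$ it has no part outside this chain.

Tongues of *different* periods can overlap, in contrast to the regions $\mathcal R_n$ of [1]. Take $T'=0$, $D=D'=1$ and $T=2\cos\theta$. For each integer $p$ with $\pi/\theta+2<p<2\pi/\theta$, put $r=p-2$ and
$$X_j=\bar X+C\cos\Big(\big(j-\tfrac{r+1}2\big)\theta\Big)\qquad(0\le j\le r+1),$$
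where $C>0$ is fixed by $X_0+X_1=1$. Then
$$X_1-X_0=\frac{\tan(\pi-r\theta/2)}{\tan\theta}>1,$$
so $X_0=X_{r+1}<0<X_1,\dots,X_r$. These abscissas form a simple $p$-cycle with the non-real multipliers $-e^{\pm ir\theta}$.

Now take $D'=1-\varepsilon$ and $D=1+\varepsilon^2$ with small $\varepsilon>0$. All these cycles persist, and their multipliers have modulus $D'D^{r/2}<1$. Since $\theta$ may be arbitrarily small, eq. (1) can have arbitrarily many coexisting stable simple cycles. By Theorem 3, each has its own saddle partner.

## 6. Conclusion

The pairing of limit cycles found in [1] for $T'=D'=0$ does not depend on the reset. Throughout the nonlinear model (1) with $B\ne0$, there are at most two simple cycles of each period, except at the shrinking points (14). Every stable one off the switching line has exactly one saddle partner.

We have also obtained the global chain of lenses, the multiplier formula (16), stability in the two-slope Sel'kov model, and the rigorous form (19) of the period relation. Basins of attraction, and cycles that close only after several turns, are not treated here.

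## References

1. S. Ohmori and Y. Yamazaki, *A generalization for ultradiscrete limit cycles in a certain type of max-plus dynamical systems*, arXiv:2402.06230.
2. Y. Yamazaki and S. Ohmori, *Periodicity of limit cycles in a max-plus dynamical system*, arXiv:2107.09300.
3. S. Ohmori and Y. Yamazaki, *Poincaré map method for limit cycles in a max-plus dynamical system*, arXiv:2204.00745.
4. S. Ohmori and Y. Yamazaki, *Dynamical properties of discrete negative feedback models*, arXiv:2305.05908.
5. R. Szalai and H. M. Osinga, Chaos **18** (2008) 023121; SIAM J. Appl. Dyn. Syst. **8** (2009) 1434.
6. D. J. W. Simpson, *The two-dimensional border-collision normal form with a zero determinant*, arXiv:2408.04790; *One-dimensional first return maps for the two-dimensional border-collision normal form with a zero determinant*, arXiv:2606.08901.
7. H. E. Nusse and J. A. Yorke, Physica D **57** (1992) 39.
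8. I. Sushko and L. Gardini, *Center bifurcation for two-dimensional border-collision normal form*, Int. J. Bifurcation Chaos **18** (2008) 1029.
9. D. J. W. Simpson and J. D. Meiss, *Shrinking point bifurcations of resonance tongues for piecewise-smooth, continuous maps*, Nonlinearity **22** (2009) 1123.
10. W.-M. Yang and B.-L. Hao, Commun. Theor. Phys. **8** (1987) 1.
11. D. J. W. Simpson, *The structure of mode-locking regions of piecewise-linear continuous maps*, I and II, arXiv:1510.01416 and arXiv:1612.03968.
12. D. J. W. Simpson, *The necessity of the sausage-string structure for mode-locking regions of piecewise-linear maps*, Physica D **462** (2024) 134142.
13. A. Saha and S. Banerjee, *Existence and stability of periodic orbits in N-dimensional piecewise linear continuous maps*, arXiv:1504.01899.
14. M. G. Krein and A. A. Nudel'man, *The Markov Moment Problem and Extremal Problems*, American Mathematical Society, 1977.
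15. V. Carmona and F. Fernández-Sánchez, *Integral characterization for Poincaré half-maps in planar linear systems*, arXiv:1910.13431; V. Carmona, F. Fernández-Sánchez and D. D. Novaes, *A new simple proof for Lum-Chua's conjecture*, arXiv:1911.01372.
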